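\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\red}{\mathbb{R}^d}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{ex}{Example}

\title{\bf Sample paths of second order spde's:\\ a short proof by energy and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the results of Dalang and Sanz-Sol\'e on Sobolev regularity in space and H\"older regularity in time for wave-type equations driven by spatially homogeneous noise. One martingale estimate shows that the solution is continuous in a Sobolev space and continuously differentiable in a weaker one. H\"older continuity then follows path by path from H\"older's inequality, without Kolmogorov's criterion. The argument also removes the bound $1/2$ on the exponent and reaches its endpoint. We reprove as well the underlying isometry and the optimality of the exponent for Riesz kernels.

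\section{Introduction}

The smoothness of a randomly forced wave is limited by its initial position, its initial velocity and the noise. One would like to know how many derivatives in space these data allow, and at what rate such derivatives can be exchanged for regularity in time. We consider these questions for
\begin{align}
&\Big(\frac{\partial^2}{\partial t^2}+(-\Delta)^k\Big)u(t,x)=\sigma(u(t,x))\dot F(t,x)+b(u(t,x)),\nonumber\\
&u(0,x)=v_0(x),\qquad \frac{\partial}{\partial t}u(0,x)=\tilde v_0(x),\label{spde}
\end{align}
on $[0,T]\times\red$, with any $d\ge1$ and any real $k>0$. The data are real and non-random, and $\sigma$, $b$ are Lipschitz functions vanishing at $0$.

Write $\hat\varphi(\xi)=\int e^{ix\cdot\xi}\varphi(x)\,dx$ and $\jp\xi=(1+|\xi|^2)^{1/2}$. The Sobolev space $H^a=H^a_2(\red)$ has the norm $\|g\|_a^2=\int\jp\xi^{2a}|\hat g(\xi)|^2d\xi$, where $d\xi$ is normalized so that $\|\cdot\|_0$ is the $L^2$-norm. The noise is described by a non-negative, non-negative definite tempered measure $\Gamma$. Its spectral measure $\mu$ is non-negative and tempered, and $\int\varphi\,d\Gamma=\int\hat\varphi\,d\mu$ for $\varphi\in\mathcal S(\red)$. The process $F$ is centered Gaussian, and for real test functions,
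\[
E\big(F(\varphi)F(\psi)\big)=\int_0^\infty(\varphi(s),\psi(s))_\Gamma\,ds,
\qquad\text{where}\quad (f,g)_\Gamma=\int\hat f\,\overline{\hat g}\,d\mu .
\]
Let $M$ be the associated martingale measure \cite{DF,W}, with its completed filtration. Equation (\ref{spde}) is understood in mild form, with the stochastic integral of Dalang and Mueller \cite{DM}.

For $\lambda\in[0,k[$, consider the hypothesis
\begin{equation}
v_0\in H^\lambda,\qquad \tilde v_0\in H^{\lambda-k},\qquad
K_\lambda:=\int\frac{\mu(d\zeta)}{(1+|\zeta|^2)^{k-\lambda}}<\infty. \tag{H$_\lambda$}
\end{equation}
The main result of Dalang and Sanz-Sol\'e \cite[Theorems 5--7]{DS} has three parts. Under (H$_\alpha$), all moments of $\|u(t)\|_\alpha$ are bounded in $t$. Under stronger conditions, $u$ is H\"older continuous in $H^\alpha$, with exponents below $1/2$. For Riesz kernels, larger exponents are possible. Their proof computes the Fourier transform of the stochastic integral, obtains an $H^\alpha$-isometry by successive approximations, and repeats the approximations to find the increasing process. It then estimates the time increments of each term of the equation, with a separate calculation for Riesz kernels, and applies Kolmogorov's criterion.

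Here we prove one statement, namely that (H$_\lambda$) implies
\begin{equation}\label{main}
u\in C([0,T];H^\lambda)\cap C^1([0,T];H^{\lambda-k})\quad\text{a.s.},
\end{equation}
with finite moments of all orders for the norm in this space. Any function in this space is $\theta$-H\"older continuous in $H^{\lambda-k\theta}$. Moreover, the conditions under which \cite{DS} obtains the exponent $\theta$ in $H^\alpha$ imply (H$_{\alpha+k\theta}$). All three parts therefore follow from (\ref{main}), and no moment estimate of a time increment is needed.

The tools are known. The Hilbert--Schmidt computation in Proposition \ref{p1} goes back to Peszat and Zabczyk \cite{PZ} and Peszat \cite{P}, who used it to construct solutions; see \cite{ACS} for more general hyperbolic equations. Dalang and Quer-Sardanyons \cite{DQ} related the integrals of Walsh and of Dalang and Mueller to series of It\^o integrals. Taking a unitary group out of a stochastic convolution is a classical device (see \cite[Section 3]{DP} for a recent use), and interpolating between position and velocity is standard for deterministic equations. On bounded domains, Anton, Cohen, Larsson and Wang \cite[Section 2]{ACLW} obtained mean-square bounds on position and velocity, and mean-square H\"older exponents above $1/2$, the latter by splitting the increments term by term. Our contribution is the reduction of the theorem of \cite{DS} to (\ref{main}). Apart from the construction of the integral, we assume only textbook It\^o calculus.

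In Section \ref{s2} we write the stochastic integral as a series, which gives the isometry of \cite[Theorem 1]{DS}. Section \ref{s3} proves (\ref{main}) for the linear equation and deduces H\"older continuity. It ends with the sharp bounds for Riesz kernels \cite[Theorems 3 and 4]{DS}, which are not used afterwards. Section \ref{s4} treats Equation (\ref{spde}), including existence and uniqueness.

\section{The stochastic integral as a series in a fractional Sobolev space}\label{s2}

Call a process $Z$ \emph{admissible} if it takes real values in $L^2(\red)$, is adapted and is mean-square continuous. We always use a predictable version. A \emph{kernel} is a map $G:[0,T]\to\mathcal S'(\red)$ such that $\hat G(s,\xi)$ is a bounded Borel function of $(s,\xi)$. Convolution with $G(s)$ acts on $L^2$ as the Fourier multiplier $\hat G(s)$. Set
\begin{align*}
\Psi^\alpha_G(s,\xi)&=\int\mu(d\zeta)\,\jp{\xi-\zeta}^{2\alpha}|\hat G(s,\xi-\zeta)|^2,\\
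I^\alpha_{G,Z}&=\int_0^Tds\int d\xi\,E\big(|\hat Z(s,\xi)|^2\big)\,\Psi^\alpha_G(s,\xi).
\end{align*}
When $\int_0^T\sup_\xi\Psi^0_G(s,\xi)\,ds<\infty$, the integral
\[
v_{G,Z}=\int_0^T\!\!\int G(s,\cdot-y)Z(s,y)\,M(ds,dy)\in L^2(\Omega;L^2(\red))
\]
is defined in \cite[Theorem 6]{DM} as follows.
\begin{itemize}
\item[(D1)] If $G$ is bounded and smooth in space, and the $Z(s)$ are smooth with supports in a fixed compact set, then $v_{G,Z}(x)$ is a Walsh integral for each $x$.
\item[(D2)] For such $G$ and general $Z$, $v_{G,Z}=\lim v_{G,Z_n}$, where the $Z_n$ are as in (D1) and $I^0_{G,Z-Z_n}\to0$.
\item[(D3)] In general, $v_{G,Z}=\lim v_{G_n,Z}$, where the $G_n$ are mollifications of $G$ and $I^0_{G-G_n,Z}\to0$.
\end{itemize}
The construction also requires $G(s)*\psi$ to be bounded in $(s,x)$ for each test function $\psi$. This is automatic here, since $|G(s)*\psi|\le\sup|\hat G|\int|\hat\psi|\,d\xi$.

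Apply the Gram--Schmidt procedure for $(\cdot,\cdot)_\Gamma$ to a sequence of real functions in $C_0^\infty(\red)$ that is dense in the real Schwartz space, discarding null vectors. This gives a finite or infinite family $(f_j)$. As $\mathcal S(\red)$ is dense in $L^2(\mu)$, the $\hat f_j$ form an orthonormal basis of $L^2(\mu)$. Define
\[
B_j(t)=\int_0^t\!\!\int f_j(y)\,M(ds,dy),\qquad
e_j(x)=\int e^{ix\cdot\zeta}\,\overline{\hat f_j(\zeta)}\,\mu(d\zeta).
\]
The $B_j$ are independent standard Brownian motions. The $e_j$ are smooth and bounded, and $\int\varphi e_j\,dx=(\varphi,f_j)_\Gamma$ for test functions $\varphi$; in particular, they are real.

We use the following facts from \cite[Chapter 4]{DZ}. Let $g_j$ be predictable processes in a separable Hilbert space, with $S:=E\int_0^T\sum_j\|g_j(s)\|^2ds<\infty$. Then $N(t)=\sum_j\int_0^tg_j\,dB_j$ is a continuous martingale, $E\|N(T)\|^2=S$, and bounded linear maps pass under the integral. For $q\ge2$, Burkholder's and Jensen's inequalities give
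\begin{equation}\label{bdg}
E\sup_{s\le t}\|N(s)\|^q\le C_{q,T}\int_0^tE\Big[\Big(\sum_j\|g_j(s)\|^2\Big)^{q/2}\Big]ds .
\end{equation}
If the $g_j$ depend measurably on a parameter $\tau\in[0,T]$ and $S$ is bounded in $\tau$, then integration in $\tau$ commutes with the stochastic integral (stochastic Fubini theorem).

\begin{teor}\label{t1}
Let $\alpha\ge0$ and let $Z$ be admissible. Suppose that $\jp\xi^\alpha\hat G(s,\xi)$ is bounded and that $\int_0^T\sup_\xi\Psi^\alpha_G(s,\xi)\,ds<\infty$. Then
\begin{equation}\label{series}
v_{G,Z}=\sum_j\int_0^TG(s)*(Z(s)e_j)\,dB_j(s)\qquad\text{in }L^2(\Omega;H^\alpha),
\end{equation}
and
\begin{equation}\label{iso}
E\|v_{G,Z}\|_\alpha^2=E\|v_{(I-\Delta)^{\alpha/2}G,Z}\|_0^2=I^\alpha_{G,Z}<\infty .
\end{equation}
\end{teor}

We first establish two deterministic facts. Part (a) is known (see \cite[Example 1]{DS}, which follows \cite{KZ}); we prove it directly by mixing Gaussian functions.

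\begin{prop}\label{p1}
{\rm(a)} For $r,\rho>0$ and $\xi\in\red$,
\[
\int\frac{\mu(d\zeta)}{(\rho^2+|\xi-\zeta|^2)^r}\le\int\frac{\mu(d\zeta)}{(\rho^2+|\zeta|^2)^r}.
\]
{\rm(b)} For $z\in L^2(\red)$ and any Borel function $m\ge0$,
\[
\sum_j\int m(\xi)\,|\widehat{ze_j}(\xi)|^2d\xi=\int d\xi\,|\hat z(\xi)|^2\int m(\xi-\zeta)\,\mu(d\zeta).
\]
In particular, for $\lambda<k$,
\begin{equation}\label{hs}
\sum_j\|ze_j\|_{\lambda-k}^2\le K_\lambda\|z\|_0^2 .
\end{equation}
\end{prop}

\noindent{\it Proof.} (a) Let $p_\tau$ be the Gaussian density with $\hat p_\tau(\zeta)=e^{-\tau|\zeta|^2}$. Since $\Gamma\ge0$,
\[
\int e^{-\tau|\xi-\zeta|^2}\mu(d\zeta)=\int e^{-ix\cdot\xi}p_\tau(x)\,\Gamma(dx)
\le\int p_\tau\,d\Gamma=\int e^{-\tau|\zeta|^2}\mu(d\zeta).
\]
Integrate over $\tau>0$ against $\tau^{r-1}e^{-\tau\rho^2}d\tau$.

(b) By Tonelli's theorem, the right-hand side equals $\int m(\xi)Q_z(\xi)\,d\xi$, where $Q_z(\xi)=\int|\hat z(\xi+\zeta)|^2\mu(d\zeta)$. Taking $m=\jp\cdot^{-2r}$ with $r$ large and using (a), we see that $Q_z<\infty$ a.e. Since $e_j$ is the Fourier transform of a finite measure,
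\[
\widehat{ze_j}(\xi)=\int\hat z(\xi+\zeta)\,\overline{\hat f_j(\zeta)}\,\mu(d\zeta)\qquad\text{for a.e. }\xi .
\]
Parseval's identity in $L^2(\mu)$ gives $\sum_j|\widehat{ze_j}|^2=Q_z$ a.e., which proves (b). For (\ref{hs}), take $m=\jp\cdot^{2(\lambda-k)}$ and apply (a). \qed

\noindent{\it Proof of Theorem \ref{t1}.} Denote the series in (\ref{series}) by $V_{G,Z}$. Proposition \ref{p1}(b), with $m=\jp\cdot^{2\alpha}|\hat G(s)|^2$, shows that it converges and that
\[
E\|V_{G,Z}\|_\alpha^2=I^\alpha_{G,Z}\le\sup_sE\|Z(s)\|_0^2\int_0^T\sup_\xi\Psi_G^\alpha(s,\xi)\,ds<\infty .
\]
Since $V$ is bilinear, the case $\alpha=0$ of this identity shows that $V$ passes to the limits in (D2) and (D3). So it suffices to check that $v=V$ in case (D1).

Fix $x$ and put $g(s)=G(s,x-\cdot)Z(s)\in C_0^\infty(\red)$. The second moment of the Walsh integral of $g$ is $E\int_0^T(g(s),g(s))_\Gamma\,ds$. Hence the orthonormal expansion $g(s)=\sum_j(g(s),f_j)_\Gamma f_j$ can be integrated term by term:
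\[
v_{G,Z}(x)=\sum_j\int_0^T(g(s),f_j)_\Gamma\,dB_j(s)=\sum_j\int_0^T\big[G(s)*(Z(s)e_j)\big](x)\,dB_j(s).
\]
The last sum is $V_{G,Z}(x)$ for a.e.\ $x$. Indeed, an $L^2(\red)$-valued It\^o integral may be computed at almost every point: this is clear for step integrands and extends by the isometry.

Finally, the kernel $G^\alpha=(I-\Delta)^{\alpha/2}G$ satisfies $\Psi^0_{G^\alpha}=\Psi^\alpha_G$. Applying what we have proved to $G^\alpha$, with exponent $0$, completes (\ref{iso}). \qed

\begin{ex}\label{e1}\rm
Let $A=(-\Delta)^{k/2}$ be the multiplier $|\xi|^k$. The fundamental solution $G$ of $\partial_t^2+A^2$ is given by $\hat G(t,\xi)=\sin(t|\xi|^k)/|\xi|^k$. Thus $|\hat G(t,\xi)|\le C\jp\xi^{-k}$ on $[0,T]$, and
\begin{equation}\label{G}
G(t)*g=\int_0^t\cos(\tau A)g\,d\tau,\qquad A(G(t)*g)=\sin(tA)g .
\end{equation}
If $0\le\lambda<k$ and $K_\lambda<\infty$, then $\Psi^\lambda_G\le CK_\lambda$ by Proposition \ref{p1}(a). So Theorem \ref{t1}, with $\alpha=\lambda$, applies on $[0,t]$ to the kernel $s\mapsto G(t-s)$. We denote the resulting integral by $u_{G,Z}(t)$.
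\end{ex}

\begin{ex}\label{e2}\rm
For the Riesz kernel $\Gamma(dx)=|x|^{-\beta}dx$, $\beta\in\,]0,d[$, we have $\mu(d\zeta)=c|\zeta|^{\beta-d}d\zeta$. Hence $K_\lambda<\infty$ exactly when $\beta<2(k-\lambda)$.
\end{ex}

\section{Time regularity of the stochastic convolution}\label{s3}

From now on, $G$ is the fundamental solution of Example \ref{e1}. Given admissible processes $Y$ and $Z$, we study
\begin{equation}\label{lin}
u(t)=\cos(tA)v_0+G(t)*\tilde v_0+\int_0^tG(t-s)*Y(s)\,ds+u_{G,Z}(t).
\end{equation}

\subsection{The energy estimate}

\begin{teor}\label{t2}
Assume {\rm(H$_\lambda$)}. Then the process (\ref{lin}) has a version with paths in $C([0,T];H^\lambda)\cap C^1([0,T];H^{\lambda-k})$. Set
\[
R(t)=\sup_{s\le t}\big(\|u(s)\|_\lambda+\|u'(s)\|_{\lambda-k}\big).
\]
For $q\ge2$ there is a constant $C=C(q,k,T,K_\lambda)$ such that for all $t\le T$,
\begin{equation}\label{energy}
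E\big(R(t)^q\big)\le C\Big(\|v_0\|_\lambda^q+\|\tilde v_0\|_{\lambda-k}^q+\int_0^tE\big(\|Y(s)\|_0^q+\|Z(s)\|_0^q\big)\,ds\Big).
\end{equation}
\end{teor}

\noindent{\it Proof.} The operators $e^{itA}$ form a strongly continuous unitary group on the complex space $H^{\lambda-k}$. By (\ref{hs}),
\[
X(t)=\tilde v_0+iAv_0+\int_0^te^{-isA}Y(s)\,ds+\sum_j\int_0^te^{-isA}(Z(s)e_j)\,dB_j(s)
\]
is a continuous $H^{\lambda-k}$-valued process. By (\ref{bdg}) and (\ref{hs}), $E\sup_{s\le t}\|X(s)\|_{\lambda-k}^q$ is bounded by the right-hand side of (\ref{energy}). The process $w(t)=e^{itA}X(t)$ is also continuous, and it has the same norm as $X(t)$.

Move $e^{itA}$ inside the integrals. The operators $A$, $\cos(tA)$ and $\sin(tA)$ preserve real distributions, so
\begin{align*}
\operatorname{Re}w(t)={}&-A\sin(tA)v_0+\cos(tA)\tilde v_0+\int_0^t\cos((t-s)A)Y(s)\,ds\\
&+\sum_j\int_0^t\cos((t-s)A)(Z(s)e_j)\,dB_j(s).
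\end{align*}
The formula for $\operatorname{Im}w(t)$ is the same, with $\sin$ in place of $\cos$ and $\cos$ in place of $-\sin$. Compare with (\ref{lin}), in which $u_{G,Z}(t)$ is written as the series (\ref{series}). By (\ref{G}) and the stochastic Fubini theorem, for each $t$, a.s.,
\begin{equation}\label{key}
u(t)=v_0+\int_0^t\operatorname{Re}w(\tau)\,d\tau,\qquad Au(t)=\operatorname{Im}w(t).
\end{equation}
Use the first identity to choose the version of $u$. This version is $C^1$ in $H^{\lambda-k}$, with $u'=\operatorname{Re}w$. Both sides of the second identity are then continuous in $H^{\lambda-2k}$, so a.s.\ it holds for all $t$. Since
\[
\|g\|_\lambda\le C\big(\|g\|_{\lambda-k}+\|Ag\|_{\lambda-k}\big),
\]
it follows that $u$ is continuous in $H^\lambda$ and that
\[
R(t)\le C\Big(\|v_0\|_\lambda+\sup_{s\le t}\|X(s)\|_{\lambda-k}\Big).
\]
This proves (\ref{energy}). \qed

\subsection{H\"older exponents in time}

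\begin{corol}\label{c1}
In the setting of Theorem \ref{t2}, a.s., for all $\theta\in[0,1]$ and $s,t\in[0,T]$,
\begin{equation}\label{holder}
\|u(t)-u(s)\|_{\lambda-k\theta}\le2R(T)\,|t-s|^\theta .
\end{equation}
\end{corol}

\noindent{\it Proof.} The increment $g=u(t)-u(s)$ satisfies $\|g\|_\lambda\le2R(T)$ and $\|g\|_{\lambda-k}\le R(T)|t-s|$. H\"older's inequality in the variable $\xi$ gives $\|g\|_{\lambda-k\theta}\le\|g\|_\lambda^{1-\theta}\|g\|_{\lambda-k}^\theta$. \qed

For $u=u_{G,Z}$, the choice $\lambda=\alpha+k(1-\eta)$, $\theta=1-\eta$ yields \cite[Theorem 2]{DS}, with the exponent $1-\eta$ instead of $\frac12\wedge(1-\eta)$.

Now let $\Gamma$ be the Riesz kernel of Example \ref{e2}, with $\alpha\ge0$ and $\beta<2(k-\alpha)$, and put
\[
\theta_*=1-\frac{\beta+2\alpha}{2k}.
\]
Taking $\lambda=\alpha+k\theta$ in Corollary \ref{c1} shows that $u_{G,Z}$ is $\theta$-H\"older continuous in $H^\alpha$ for every $\theta<\theta_*$. The next result concerns the critical exponent.

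\begin{teor}\label{t3}
{\rm(a)} If $q\ge2$ and $\sup_sE\|Z(s)\|_0^q<\infty$, then for $0\le s<t\le T$,
\[
E\|u_{G,Z}(t)-u_{G,Z}(s)\|_\alpha^q\le C(t-s)^{q\theta_*}.
\]
{\rm(b)} Let $Z(s,x)=z(x)=e^{-|x|^2/2}$ and $t_0\in\,]0,T[$. There is $c>0$ such that for $t_0\le s<t\le T$,
\[
E\|u_{G,Z}(t)-u_{G,Z}(s)\|_\alpha^2\ge c(t-s)^{2\theta_*}.
\]
For $\theta>\theta_*$, almost surely, $u_{G,Z}$ is not $\theta$-H\"older continuous in $H^\alpha$.
\end{teor}

\noindent{\it Proof.} Set $h=t-s$ and extend $G$ by $0$ to negative times. The increment is $v_{D,Z}$, where $D(\tau)=G(t-\tau)-G(s-\tau)$.

(a) Let $\rho=h^{-1/k}\ge T^{-1/k}$. From $|\hat D(\tau,\xi)|\le\min(h,2|\xi|^{-k})$ we get $\jp\xi^{2\alpha}|\hat D(\tau,\xi)|^2\le C(\rho^2+|\xi|^2)^{\alpha-k}$. By Proposition \ref{p1} and scaling,
\[
\sum_j\|D(\tau)*(Z(\tau)e_j)\|_\alpha^2\le C\|Z(\tau)\|_0^2\int\frac{|\zeta|^{\beta-d}\,d\zeta}{(\rho^2+|\zeta|^2)^{k-\alpha}}
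=C'h^{2\theta_*}\|Z(\tau)\|_0^2 .
\]
Now apply (\ref{bdg}).

(b) With $Q_z$ as in the proof of Proposition \ref{p1}, formula (\ref{iso}) reads
\[
E\|v_{D,Z}\|_\alpha^2=\int d\xi\,\jp\xi^{2\alpha}Q_z(\xi)\int_0^T|\hat D(\tau,\xi)|^2d\tau .
\]
Restricting the integral that defines $Q_z$ to $|\xi+\zeta|\le1$ gives $Q_z(\xi)\ge c\jp\xi^{\beta-d}$. For $a=|\xi|^k\ge2/t_0$,
\[
\int_0^s|\hat D(\tau,\xi)|^2d\tau=\frac{4\sin^2(ha/2)}{a^2}\int_0^s\cos^2\Big(\big(\tfrac{s+t}2-\tau\big)a\Big)d\tau\ge\frac{t_0\sin^2(ha/2)}{a^2},
\]
because the integral of $\cos^2$ is at least $s/2-1/(2a)\ge t_0/4$. Keep only the region $h|\xi|^k\ge2T/t_0$, and rescale $\xi$ by $h^{1/k}$. This gives the required bound:
\[
E\|v_{D,Z}\|_\alpha^2\ge c\,h^{2\theta_*}\int_{|\xi|^k\ge2T/t_0}|\xi|^{2\alpha+\beta-2k-d}\sin^2(|\xi|^k/2)\,d\xi .
\]

Finally, let $\theta>\theta_*$ and, for large $n$, put $U_n=n^\theta\big(u_{G,Z}(t_0+1/n)-u_{G,Z}(t_0)\big)$. This is a centered Gaussian vector in $H^\alpha$, and $E\|U_n\|_\alpha^2\to\infty$. If $\kappa_i$ are the eigenvalues of its covariance, then
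\[
E\,e^{-\|U_n\|_\alpha^2}=\prod_i(1+2\kappa_i)^{-1/2}\le\big(1+2E\|U_n\|_\alpha^2\big)^{-1/2}\longrightarrow0 .
\]
Hence $\sup_n\|U_n\|_\alpha=\infty$ a.s. \qed

\section{Application to the nonlinear equation}\label{s4}

For an admissible process $u$, the processes $Y=b(u)$ and $Z=\sigma(u)$ are admissible. Let $\Phi u$ be the corresponding right-hand side of (\ref{lin}). A \emph{solution} of (\ref{spde}) is an admissible process such that $u(t)=\Phi u(t)$ a.s.\ for each $t$.

\begin{teor}\label{t4}
Let $\lambda\in[0,k[$ and assume {\rm(H$_\lambda$)}. Then (\ref{spde}) has a solution, unique up to versions. It has a version that satisfies (\ref{main}) and (\ref{holder}), with $E(R(T)^q)<\infty$ for every $q\ge2$.
\end{teor}

\noindent{\it Proof.} Let $\mathcal E_q$ be the Banach space of continuous adapted processes in real $L^2(\red)$ with $E\sup_t\|u(t)\|_0^q<\infty$. Its elements are admissible, and $\Phi$ maps $\mathcal E_q$ into itself by Theorem \ref{t2}. For admissible $u_1,u_2$, estimate (\ref{energy}) with zero initial data gives
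\[
E\sup_{s\le t}\|\Phi u_1(s)-\Phi u_2(s)\|_0^q\le C\int_0^tE\|u_1(s)-u_2(s)\|_0^q\,ds .
\]
For $q=2$, Gronwall's lemma yields uniqueness. By iteration, $\Phi^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/q}$ on $\mathcal E_q$, so $\Phi$ has a fixed point there. Thus the solution exists and belongs to every $\mathcal E_q$. Now apply Theorem \ref{t2} and Corollary \ref{c1} with $Y=b(u)$ and $Z=\sigma(u)$. \qed

Parts (a), (b) and (c) below contain Theorems 5, 6 and 7 of \cite{DS}, respectively.

\begin{corol}\label{c2}
Let $\alpha\in[0,k[$ and $q\ge2$.

\smallskip\noindent
{\rm(a)} Under {\rm(H$_\alpha$)}, the solution satisfies $E\sup_{t\le T}\|u(t)\|_\alpha^q<\infty$.

\smallskip\noindent
{\rm(b)} Let $v_0\in H^{\alpha+k\delta}$ and $\tilde v_0\in H^{\alpha-k\gamma}$, with $\delta\in\,]0,1]$ and $\gamma\in[0,1[$. Suppose that
\[
\int\frac{\mu(d\zeta)}{(1+|\zeta|^2)^{k\eta-\alpha}}<\infty\qquad\text{for some }\eta\in\,]\alpha/k,1[ .
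\]
Then for $0<\theta\le\min(1-\eta,\delta,1-\gamma)$,
\begin{equation}\label{final}
E\Big[\sup_{0\le s<t\le T}\frac{\|u(t)-u(s)\|_\alpha^q}{(t-s)^{q\theta}}\Big]<\infty .
\end{equation}
{\rm(c)} Let $v_0,\tilde v_0$ be as in {\rm(b)}, and let $\Gamma$ be the Riesz kernel with $\beta<2(k-\alpha)$. Then (\ref{final}) holds whenever $0<\theta<1-\frac{\beta+2\alpha}{2k}$ and $\theta\le\min(\delta,1-\gamma)$.
\end{corol}

\noindent{\it Proof.} Part (a) is Theorem \ref{t4} with $\lambda=\alpha$. For (b) and (c), take $\lambda=\alpha+k\theta$. Then $v_0\in H^\lambda$ because $\theta\le\delta$, and $\tilde v_0\in H^{\lambda-k}$ because $\theta\le1-\gamma$. In (b) we have $k-\lambda\ge k\eta-\alpha>0$, and in (c) we have $2(k-\lambda)>\beta$. In both cases $\lambda<k$ and $K_\lambda<\infty$. So (H$_\lambda$) holds, and by (\ref{holder}) the expectation in (\ref{final}) is at most $2^qE(R(T)^q)<\infty$. \qed

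If moreover $\alpha>d/2$ in (b) or (c), the Sobolev imbedding gives joint H\"older continuity of $u(t,x)$, of order $\theta$ in $t$ and of every order less than $\min(1,\alpha-d/2)$ in $x$.

\end{document}
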